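\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\mathop{\mathrm{Int}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example1}[theorem]{Example}

\begin{document}

\title[Computable points of semicomputable sets]{Local connectedness and computable points of semicomputable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much local connectedness forces a semicomputable set to contain a computable point. We prove that computable points are dense in every locally contractible semicomputable set of finite dimension. In dimension $k$ local $k$-connectedness is enough, and local $(k-1)$-connectedness is not. In particular, there is a semicomputable Peano continuum in the plane without computable points, which answers a question of Kihara. We also show that finding a point in a path-connected planar set is strictly easier than weak K\H{o}nig's lemma, which answers a question of Brattka, Le Roux, Miller and Pauly, and that for each $n\geq 2$ some semicomputable $n$-cell contains no computable $n$-manifold.
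\end{abstract}

\maketitle

\section{Introduction}

A point of $\R^n$ is computable if an algorithm produces rational approximations to it of any prescribed accuracy. A compact set $S\subseteq\R^n$ is semicomputable if one can effectively list the finite families of rational open balls which cover it. It is computable if one can also list the rational open balls which meet it.

The semicomputable sets are precisely the compact zero sets of computable functions. There are two basic questions about an equation $f(x)=0$: can we compute the set of its solutions, and can we compute at least one solution? For nonempty $S$ they correspond to the implications
\begin{equation}\label{imp1}
S\mbox{ semicomputable }\Rightarrow S\mbox{ computable}
\end{equation}
and
\begin{equation}\label{imp2}
S\mbox{ semicomputable }\Rightarrow S\mbox{ contains a computable point}.
\end{equation}
Both fail in general \cite{specker}, and both become true under suitable assumptions on the topology of $S$.

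Much is known about (\ref{imp1}). Miller \cite{miller} proved it for spheres and for cells with semicomputable boundary. Iljazovi\'c \cite{ilj} proved it for compact manifolds with computable boundary, and Iljazovi\'c and Su\v{s}i\'c \cite{is} extended this to computable topological spaces. Amir and Hoyrup characterized the finite simplicial complexes for which it holds \cite{ah-complexes,ah-surj} and developed a general theory \cite{ah-strong}. But (\ref{imp1}) already fails for a line segment. For most spaces, (\ref{imp2}) is the statement one can hope for.

Less is known about (\ref{imp2}). It holds for cells \cite{miller}, for convex sets \cite{lz}, and for sets in which some point has a Euclidean neighborhood \cite{iv}. Global assumptions do not suffice: Kihara \cite{kihara} constructed a contractible semicomputable planar set without computable points. His set is not locally connected, and he asked whether (\ref{imp2}) holds for locally connected planar sets. More generally, which degree of local connectedness implies (\ref{imp2})?

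In this paper we answer this question in all dimensions. Our main result (Theorem \ref{main}) is that, in any computable topological space,
\begin{equation}\label{imp3}
\left.\begin{array}{r}S\mbox{ semicomputable, finite-dimensional}\\ \mbox{and locally contractible}\end{array}\right\}\Rightarrow\mbox{ computable points are dense in }S.
\end{equation}
No effective form of local contractibility is assumed, and $S$ need not have a single point with a Euclidean neighborhood. The same method gives (\ref{imp1}) for all homogeneous locally contractible sets of finite dimension.

The hypotheses of (\ref{imp3}) are sharp. In dimension $k$, local contractibility is equivalent to local $k$-connectedness. For all $1\leq k<n$ we construct a $k$-dimensional semicomputable subset of $\R^n$ which is $(k-1)$-connected and locally $(k-1)$-connected and has no computable point (Theorem \ref{menger}). So local $m$-connectedness implies (\ref{imp2}) in $\R^n$ exactly when $m\geq n-1$. The case $n=2$ gives a negative answer to Kihara's question.

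Every point of these examples has PA degree, the largest difficulty that a semicomputable set can impose. In the plane, however, this difficulty cannot be imposed uniformly. Brattka, Le Roux, Miller and Pauly \cite{blmp} proved that finding a point is Weihrauch equivalent to weak K\H{o}nig's lemma for connected closed subsets of the square, and for path-connected closed subsets of the cube. They asked about path-connected subsets of the square. We show that this problem is strictly weaker (Theorem \ref{plane}).

It is natural to ask whether (\ref{imp3}) can be improved from computable points to computable pieces of the same kind as $S$. In dimension one, \v{C}a\v{c}i\'c, \v{C}elar, Horvat and Iljazovi\'c \cite{cchi} approximate every semicomputable graph by computable subgraphs. In every dimension, interior points of semicomputable manifolds have computable compact neighborhoods \cite{iv}. We show that for each $n\geq2$ there is a semicomputable $n$-cell which contains no computable $n$-manifold at all (Theorem \ref{cell}). Thus the assumption on the boundary in \cite{miller,ilj,is} cannot be arranged by passing to a smaller manifold.

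Several of our tools have earlier sources. Homology was used as a computational device by Miller \cite{miller}. Effective \v{C}ech cohomology appears in \cite{lmn}, and homotopy classes of maps were used for (\ref{imp1}) in \cite{ah-strong}. Lemma \ref{finite} is a form of Wilder's finiteness property \cite{wilder}. Our contribution to (\ref{imp3}) is to combine this finiteness with the highest nonvanishing degree of cohomology, which gives a search without dead ends. The sets of Section \ref{sect-menger} follow the pattern of Menger's universal compacta, and coding into several coordinates at once is used in \cite{blmp}. The folds of Section \ref{sect-cell} are related to the constructions of arcs in \cite{miller,glm}.

Section \ref{sect-prelim} collects definitions and classical facts. Section \ref{sect-coh} treats the cohomology of a semicomputable set, and Section \ref{sect-main} contains the proof of (\ref{imp3}). Section \ref{sect-menger} shows that it is sharp. Section \ref{sect-plane} deals with uniformity in the plane and Section \ref{sect-cell} with cells.

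\section{Semicomputable sets and preliminaries}\label{sect-prelim}

\subsection{Computable topological spaces}
Following \cite{is}, a \textbf{computable topological space} is a space with a basis $(I_i)_{i\in\N}$ and computably enumerable (c.e.) sets $\mathcal C,\mathcal D\subseteq\N^2$ with these properties. Pairs $(i,j)\in\mathcal C$ satisfy $I_i\subseteq I_j$, and pairs $(i,j)\in\mathcal D$ satisfy $I_i\cap I_j=\emptyset$. Each point of $I_i\cap I_j$ lies in some $I_l$ with $(l,i),(l,j)\in\mathcal C$. Any two distinct points lie in sets $I_i$ and $I_j$ with $(i,j)\in\mathcal D$.

A point $x$ is \textbf{computable} if $\{i\mid x\in I_i\}$ is c.e. A compact set $S$ is \textbf{semicomputable} if the finite sets $F\subseteq\N$ with $S\subseteq\bigcup_{i\in F}I_i$ form a c.e.\ family. It is \textbf{computable} if moreover $\{i\mid I_i\cap S\neq\emptyset\}$ is c.e.

Let $Q=[0,1]^{\N}$ be the Hilbert cube, with the metric $\sum_i2^{-i}|x_i-y_i|$. Every semicomputable set in a computable topological space has a computable embedding into $Q$ with computable inverse \cite[Section 3]{ah-strong}. Such an embedding preserves the three notions above, so we may work in $Q$. A subset of $Q$ or of $[0,1]^n$ is semicomputable if and only if its complement is a c.e.\ union of rational open balls.

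A \textbf{box} in $Q$ is a product of relatively open intervals with dyadic endpoints, all but finitely many of which are $[0,1]$. A \textbf{basic open set} is a finite union of boxes. Inclusion between basic open sets is decidable.

\subsection{Local connectedness}
A space is \textbf{locally $m$-connected}, or $\LC^m$, if each neighborhood $U$ of each point contains a neighborhood $V$ of that point such that every map of a sphere of dimension at most $m$ into $V$ is null-homotopic in $U$. For compact metric spaces $\LC^0$ is ordinary local connectedness.

ANR stands for absolute neighborhood retract. ANRs are locally contractible, and open subsets of ANRs are ANRs. Compact manifolds, with or without boundary, are ANRs. We use the following classical results (see \cite{borsuk,hu}).

\begin{theorem}\label{kur}
A separable metrizable $\LC^k$ space of dimension at most $k$ is an ANR. A closed $\LC^{n-1}$ subset of $\R^n$ is an ANR.
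\end{theorem}

\subsection{Cohomology}
We use \v{C}ech cohomology with coefficients in $\mathbb Z/2$. If $U$ is open in a compact metric space $S$, then $H^k_c(U)=H^k(S,S\setminus U)$. An inclusion $U\subseteq U'$ of open sets induces a map $H^k_c(U)\to H^k_c(U')$. We need these standard facts \cite{bredon}.
\begin{enumerate}
\item[(H1)] The cohomology of a decreasing intersection of compact pairs is the direct limit of their cohomology groups. The group $H^k_c$ of a directed union of open sets is the direct limit of their groups $H_c^k$.
\item[(H2)] If $U\subseteq C\subseteq S$ with $C$ compact, then $H^k(S,S\setminus U)\to H^k(C,C\setminus U)$ is an isomorphism.
\item[(H3)] The sequence $H^k_c(U_1)\oplus H^k_c(U_2)\to H^k_c(U_1\cup U_2)\to H^{k+1}_c(U_1\cap U_2)$ is exact.
\item[(H4)] $H^k_c(U)=0$ for $k>\dim U$.
\end{enumerate}
The cohomology groups of a compact ANR are finite.

\section{Effective cohomology of semicomputable sets}\label{sect-coh}

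Throughout this section $S\subseteq Q$ is semicomputable and $k\geq0$ is fixed. For a basic open set $V$ put
$$G(V)=H^k_c(S\cap V).$$

An $s$-cube is the set of points of $Q$ whose first $s$ coordinates lie in a given closed cube of the grid of mesh $2^{-s}$. Enumerate boxes whose union is $Q\setminus S$. Let $S_s$ be the union of the $s$-cubes not covered by the first $s$ boxes. Then $(S_s)$ is a computable decreasing sequence with intersection $S$.

For large $s$, the pair $(S_s,S_s\setminus V)$ is the product of a finite cubical pair and a Hilbert cube. By (H1),
\begin{equation}\label{limit}
G(V)=\varinjlim_s H^k(S_s,S_s\setminus V).
\end{equation}
A \textbf{code} of an element of $G(V)$ consists of such an $s$ and a cellular cocycle representing that element.

\begin{lemma}\label{codes}
There is an algorithm which, given basic open sets $U\subseteq W$ and codes of $u\in G(U)$ and $w\in G(W)$, halts if and only if $u$ is mapped to $w$.
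\end{lemma}
\begin{proof}
By (\ref{limit}), $u$ is mapped to $w$ if and only if the two cocycles have the same image in $H^k(S_s,S_s\setminus W)$ for some $s$. For each $s$ this is decidable, because the homomorphisms involved are induced by rational piecewise linear maps of finite cubical pairs.
\end{proof}

So we can recognize that a class is zero. What we need is to recognize that a class is \emph{not} zero. This is where local contractibility enters.

\begin{lemma}\label{finite}
Let $N$ be an open subset of $S$ which is an ANR. Let $V,W$ be basic open sets with $\overline V\subseteq W$ and $S\cap\overline W\subseteq N$. Then $G(V)\to G(W)$ has finite image.
\end{lemma}
\begin{proof}
The set $N$ is closed in the open set $Q\setminus(S\setminus N)$. So there is a retraction $r$ of an open subset of $Q$ onto $N$. Put $\partial W=\overline W\setminus W$.

The compact sets $S_s\cap\overline W$ decrease to $S\cap\overline W$, which lies in the domain of $r$. The compact sets $S_s\cap\partial W$ decrease to $S\cap\partial W$, which lies in the open set $r^{-1}(N\setminus\overline V)$. Hence for large $s$ we have maps of pairs
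$$(S\cap\overline W,S\cap\partial W)\hookrightarrow(S_s\cap\overline W,S_s\cap\partial W)\stackrel{r}{\longrightarrow}(S,S\setminus V).$$
Their composite is the inclusion, which by (H2) induces $G(V)\to G(W)$. The middle pair has finite cohomology.
\end{proof}

Let $V$ and $W$ be as in Lemma \ref{finite}. We call a basic open set $U\subseteq V$ \textbf{essential} if the map $G(U)\to G(W)$ is nonzero. Note that an essential set meets $S$.

\begin{proposition}\label{ce}
The family of essential sets is c.e.
\end{proposition}
\begin{proof}
Let $w_1,\dots,w_m$ be the nonzero elements of the image of $G(V)\to G(W)$, and fix a code for each of them. This is a finite amount of information. If $U\subseteq V$, then the image of $G(U)$ lies in the image of $G(V)$. So $U$ is essential if and only if some element of $G(U)$ is mapped to some $w_i$. We search through all codes, using Lemma \ref{codes}.
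\end{proof}

\section{Computable points of locally contractible sets}\label{sect-main}

In general, an essential set may be a union of sets none of which is essential. This does not happen if the degree $k$ is chosen correctly.

\begin{lemma}\label{top}
Let $N$ be a nonempty finite-dimensional open subset of a compact metric space $S$. There is a largest $k\geq0$ such that $H^k_c(U)\neq0$ for some open $U\subseteq N$. For this $k$, whenever an open set $U\subseteq N$ is a union of open sets $U_i$, the images of the groups $H^k_c(U_i)$ generate $H^k_c(U)$.
\end{lemma}
\begin{proof}
Take $x\in N$, and suppose $H^1_c(N\setminus\{x\})=0$. The exact sequence
$$H^0(S)\to H^0(\{x\}\cup(S\setminus N))\to H^1_c(N\setminus\{x\})$$
gives a locally constant function which is $1$ at $x$ and $0$ outside $N$. Then $N$ contains a nonempty compact open set, and $H^0_c$ of that set is nonzero. So in any case some degree occurs, and by (H4) there is a largest one.

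Now $H^{k+1}_c$ vanishes on all open subsets of $N$. The second claim follows from (H3) for two sets, by induction for finitely many, and from (H1) in general.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be a semicomputable set in a computable topological space. Let $N$ be an open subset of $S$ which is finite-dimensional and locally contractible. Then the computable points of $N$ are dense in $N$.
\end{theorem}
\begin{proof}
We may assume $S\subseteq Q$. The hypotheses pass to open subsets of $N$, so it suffices to find one computable point in $N$ when $N\neq\emptyset$. By Theorem \ref{kur}, $N$ is an ANR.

Take $k$ as in Lemma \ref{top}, an open set $N'\subseteq N$ and a nonzero class in $H^k_c(N')$. By (H1) this class comes from $G(V)$ for some basic open set $V$ with $S\cap\overline V\subseteq N'$. Choose a basic open set $W\supseteq\overline V$ with $S\cap\overline W\subseteq N'$. The map $G(V)\to H^k_c(N')$ factors through $G(W)$. Hence $V$ is essential.

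Let $U$ be essential and $j\in\N$. Write $U$ as a finite union of basic open sets of diameter less than $2^{-j}$. By Lemma \ref{top}, the images of their groups generate $G(U)$. So one of these sets is essential.

By Proposition \ref{ce} we can therefore compute, by successive searches, essential sets
$$V\supseteq U_0\supseteq U_1\supseteq\cdots,\qquad \mathop{\mathrm{diam}}U_j<2^{-j}.$$
Their closures have exactly one common point $x$, and $x$ is computable. Each $U_j$ meets the closed set $S$, so $x\in S\cap\overline V\subseteq N$.
\end{proof}

\begin{corollary}\label{zeros}
Let $f:\R^n\to\R$ be computable. If $f^{-1}(\{0\})$ is $\LC^{n-1}$, in particular if it is locally contractible, then the computable zeros of $f$ are dense in it.
\end{corollary}
\begin{proof}
The zero set is an ANR by Theorem \ref{kur}. Apply Theorem \ref{main} with $S$ and $N$ its intersections with $[-m,m]^n$ and $(-m,m)^n$, for each $m\geq1$.
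\end{proof}

When every small open set is essential, we obtain (\ref{imp1}).

\begin{proposition}\label{comp}
Let $S$ be a semicomputable ANR. Suppose that each point of $S$ has an open neighborhood $N$ such that, for some $k$, the map $H^k_c(U)\to H^k_c(N)$ is nonzero for every nonempty open $U\subseteq N$. Then $S$ is computable.
\end{proposition}
\begin{proof}
Assume $S\subseteq Q$. For $x\in S$ take $N$ and $k$ as in the statement, and basic open sets with $x\in V$, $\overline V\subseteq W$ and $S\cap\overline W\subseteq N$. A basic open set $U\subseteq V$ meets $S$ if and only if it is essential, and this is a c.e.\ condition. Finitely many such sets $V_1,\dots,V_m$ cover $S$. A basic open set $B$ meets $S$ if and only if some $B\cap V_i$ does.
\end{proof}

The hypothesis holds when $N$ is homeomorphic to $\R^k$. So Proposition \ref{comp} contains the theorem of \cite{is} for manifolds without boundary. Recall that a space is homogeneous if its homeomorphisms act transitively on it.

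\begin{corollary}\label{homog}
Every homogeneous, locally contractible semicomputable set of finite dimension is computable.
\end{corollary}
\begin{proof}
Let $S\neq\emptyset$ be such a set, and take $k$ from Lemma \ref{top} applied to $S$ itself. For open $N\subseteq S$, let $T(N)$ be the set of $x\in N$ such that $H^k_c(U)\to H^k_c(N)$ is nonzero for every open $U$ with $x\in U\subseteq N$. This set is closed in $N$, and
\begin{equation}\label{restrict}
T(N)\cap N'\subseteq T(N')\quad\mbox{for open }N'\subseteq N.
\end{equation}
If $T(N)=\emptyset$, then $H^k_c(N)=0$ by Lemma \ref{top}. So some $T(N)$ is nonempty.

By homogeneity and (\ref{restrict}), $S$ is the union of the sets $T(N)$ with $N$ in a countable basis. By Baire's theorem one of them has nonempty interior $N'$, and $T(N')=N'$ by (\ref{restrict}). By homogeneity again, every point has such a neighborhood. Proposition \ref{comp} applies.
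\end{proof}

\section{Locally connected sets without computable points}\label{sect-menger}

For $b\in\{0,1\}$ let $A_b$ be the set of $e$ such that the $e$-th program outputs $b$ on input $e$. Call a finite or infinite binary string $\sigma$ \textbf{correct} if $\sigma(e)=b$ whenever $e\in A_b$ and $\sigma(e)$ is defined. There are correct strings of every length, and the incorrect finite strings form a c.e.\ set. No infinite correct string is computable. The oracles which compute one are those of \textbf{PA degree}.

The following well-known example shows that finite dimension is needed in Theorem \ref{main}.

\begin{example1}
Let $J_e$ be $[0,\frac13]$ if $e\in A_0$, $[\frac23,1]$ if $e\in A_1$, and $[0,1]$ otherwise. Then $\prod_eJ_e$ is a semicomputable copy of $Q$. Each of its points computes an infinite correct string.
\end{example1}

We turn to local connectedness. Fix $1\leq k<n$, and use the maximum norm on $\R^n$. Put $\delta_0=1$ and $\delta_j=\delta_{j-1}/(2^{j+1}+1)$. A \textbf{$j$-interval} is an interval $[i\delta_j,(i+1)\delta_j]\subseteq[0,1]$ with $i\in\N$.

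For $j\geq1$, each $(j-1)$-interval consists of $2^{j+1}+1$ consecutive $j$-intervals. Label the second, the fourth, and so on, by the $2^j$ binary strings of length $j$ in lexicographic order. Let $K_j$ be the union of all $j$-intervals with a correct label, and let $K_0=[0,1]$.

The sets $K_j$ are uniformly semicomputable. For $j\geq1$, the set $K_j$ meets every $(j-1)$-interval and contains no multiple of $\delta_{j-1}$. In particular, no real number is a boundary point of two of the sets $K_0,K_1,\dots$. Define
$$X_j=\{x\in[0,1]^n\mid\mbox{for each }l\leq j,\mbox{ at most }k\mbox{ coordinates of }x\mbox{ are outside }K_l\}$$
and $X=\bigcap_jX_j$. Each $X_j$ is a compact polyhedron and $X$ is semicomputable. It is nonempty because $\bigcap_jK_j\neq\emptyset$.

The list argument in the next proof is of a known kind; compare the constant-bound enumerations of \cite{liu}.

\begin{lemma}\label{pa}
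Every oracle which computes a point of $X$ has PA degree.
\end{lemma}
\begin{proof}
Suppose the oracle computes $x\in X$. Labelled $j$-intervals are at distance at least $\delta_j$ from one another. So from each coordinate of $x$ we can compute a string of length $j$ which is correct if that coordinate is in $K_j$. As $k<n$, at least one of the $n$ strings is correct.

Let $c\geq1$ be least such that the oracle computes, for each $j\geq1$, a list of at most $c$ strings of length $j$ with a correct member. Suppose infinitely many of the lists contain an incorrect string. Given $j$, we could then search for such a list of index at least $j$, delete an incorrect member, and cut the others to length $j$. This contradicts the choice of $c$.

So for all $j$ beyond some $j_0$ the first member $\sigma_j$ of the list is correct. Then $e\mapsto\sigma_{e+j_0+1}(e)$ is an infinite correct string computable from the oracle.
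\end{proof}

\begin{lemma}\label{push}
Let $D$ be the closed unit ball of dimension $m$, where $1\leq m\leq k$. Let $F:D\to X_j$ be continuous with $F(\partial D)\subseteq X_{j+1}$. Then there is a continuous $F':D\to X_{j+1}$ such that $F'=F$ on $\partial D$ and $\|F'-F\|\leq2\delta_j$.
\end{lemma}
\begin{proof}
Call the components of $[0,1]\setminus K_{j+1}$ gaps. A gap contains at most one multiple of $\delta_j$. Let its center be this multiple if there is one, and its midpoint otherwise. Each closed interval between the center and an end of the gap lies in a single $j$-interval; we call it a half-gap. Let $Z$ be the set of points of $\R^n$ with at least $k+1$ coordinates which are centers. It is a finite union of affine subspaces of dimension $n-k-1$.

We first make three changes of $F$. Each is arbitrarily small and keeps $F$ fixed on $\partial D$.

First, precompose $F$ with a map of $D$ which is close to the identity and retracts a closed collar $C$ of $\partial D$ onto $\partial D$. Then $F(C)\subseteq X_{j+1}$.

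Second, take small disjoint open intervals around the boundary points of the sets $K_0,\dots,K_{j+1}$. Each of these points belongs to the boundary of just one $K_l$, and $K_l$ lies on one side of it. Let $\theta:\R\to\R$ be continuous, map each of the intervals into itself, move all its points toward that side, and fix all other points. For $0<t\leq1$, the map $\theta_t=(1-t)\id+t\theta$ sends $K_l$ into its interior for all $l\leq j+1$. Applied in each coordinate, it sends $X_j$ into $\Int X_j$ and $X_{j+1}$ into $\Int X_{j+1}$. Replace $F(y)$ by its image under this map with $t$ the distance from $y$ to $\partial D$. Now
\begin{equation}\label{interior}
F(D\setminus\partial D)\subseteq\Int X_j\quad\mbox{and}\quad F(C\setminus\partial D)\subseteq\Int X_{j+1}.
\end{equation}

Third, let $D_0$ be the closure of $D\setminus C$. Since $m+\dim Z<n$, general position gives a perturbation of $F$, supported in a compact subset of $D\setminus\partial D$, after which $F(D_0)\cap Z=\emptyset$ and (\ref{interior}) still holds. We make the total of the three changes smaller than $\delta_j$.

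By compactness there is a small $\eta>0$ such that, for $y\in D_0$, at most $k$ coordinates of $F(y)$ are within $\eta$ of a center. Let $\psi:[0,1]\to[0,1]$ be continuous, fix the centers and the points of $K_{j+1}$, and map each half-gap into itself. We also require it to send the points of a half-gap at distance at least $\eta$ from the center to its other end, which lies in $K_{j+1}$.

For $0\leq t\leq1$, the map $(1-t)\id+t\psi$ fixes $K_{j+1}$ and maps each $j$-interval into itself. Hence it maps each $K_l$ with $l\leq j+1$ into itself. Let $\Psi_t$ apply it in each coordinate. Then $\Psi_t$ maps $X_j$ and $X_{j+1}$ into themselves and moves points by at most $\delta_j$. Moreover $\Psi_1(F(D_0))\subseteq X_{j+1}$.

Take a continuous $\lambda:D\to[0,1]$ which is $0$ on $\partial D$ and $1$ on $D_0$, and put $F'(y)=\Psi_{\lambda(y)}(F(y))$.
\end{proof}

\begin{theorem}\label{menger}
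Let $1\leq k<n$. There is a nonempty semicomputable set $X\subseteq[0,1]^n$ of dimension $k$ which is $(k-1)$-connected and $\LC^{k-1}$, and all of whose points have PA degree. In particular, $X$ contains no computable point.
\end{theorem}
\begin{proof}
Let $X$ be as above. Lemma \ref{pa} gives the claim about its points.

Let $D$ be as in Lemma \ref{push}, and suppose $f:\partial D\to X$ extends to $F:D\to X_j$. Applying the lemma at the levels $j,j+1,\dots$ gives a uniformly convergent sequence of extensions. Its limit maps $D$ into $X$ and is within $2\sum_{l\geq j}\delta_l$ of $F$.

Since $X_0$ is a cube, the case $j=0$ shows that $X$ is $(k-1)$-connected. Given $\varepsilon>0$, choose $j$ with $2\sum_{l\geq j}\delta_l<\varepsilon$. Since $X_j$ is a compact polyhedron, every $f$ with small enough image has an extension into $X_j$ with image of diameter less than $\varepsilon$. It then has an extension into $X$ with image of diameter less than $3\varepsilon$. So $X$ is $\LC^{k-1}$.

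For $j\geq1$, take a map $[0,1]\to[0,1]$ which is constant on each component of $K_j$ and within $\delta_j$ of the identity. Applied in each coordinate, it moves $X$ into a $k$-dimensional polyhedron. As $\delta_j\to0$, we get $\dim X\leq k$. If $\dim X<k$, then $X$ would be an ANR by Theorem \ref{kur}, and Theorem \ref{main} would give a computable point.
\end{proof}

For $k=1$ and $n=2$, the set $X$ is a locally connected planar continuum. Theorems \ref{kur}, \ref{main} and \ref{menger} together give the exact threshold.

\begin{corollary}\label{threshold}
Let $m\geq0$, $k\geq1$ and $n\geq2$.
\begin{enumerate}
\item[(i)] Every nonempty semicomputable $\LC^m$ set of dimension at most $k$ contains a computable point if and only if $m\geq k$.
\item[(ii)] Every nonempty semicomputable $\LC^m$ subset of $\R^n$ contains a computable point if and only if $m\geq n-1$.
\end{enumerate}
\end{corollary}

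\section{Path-connected sets in the plane}\label{sect-plane}

The proof of Lemma \ref{pa} is not uniform. We now show that in the plane no uniform coding of this kind exists.

An \textbf{instance} is an infinite sequence $p$ of pauses and of constraints $(e,b)\in\N\times\{0,1\}$, in which no $e$ occurs with both values of $b$. A \textbf{solution} is an infinite binary string $\sigma$ with $\sigma(e)=b$ for every constraint $(e,b)$ of $p$. Finding a solution is Weihrauch equivalent to weak K\H{o}nig's lemma \cite{bg}. Two instances are \textbf{$t$-close} if their first $t$ terms agree. A name of $x\in[0,1]^2$ is a sequence of rational points $z_i$ with $\|z_i-x\|<2^{-i}$.

A \textbf{reduction} to path-connected choice in the square is a pair of continuous maps $H$ and $K$ as follows. For each instance $p$, the sequence $H(p)$ lists rational open balls whose union has a nonempty path-connected complement $Y_p$ in $[0,1]^2$. For each name $z$ of a point of $Y_p$, the string $K(p,z)$ is a solution of $p$. A Weihrauch reduction is one in which $H$ and $K$ are computable.

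In the next two lemmas we assume that a reduction is given. By compactness and the continuity of $H$,
\begin{equation}\label{usc}
\mbox{each open set containing }Y_p\mbox{ contains }Y_q\mbox{ for all }q\mbox{ close enough to }p.
\end{equation}

\begin{lemma}\label{split}
For each instance $p$ and each $e$ there are $t\in\N$ and disjoint compact sets $C_0,C_1$ such that $Y_q\subseteq C_b$ whenever $q$ is $t$-close to $p$ and contains $(e,b)$.
\end{lemma}
\begin{proof}
For $x\in Y_p$ choose a name $z$, and let $b_x=K(p,z)(e)$. By continuity this value depends only on the first $t_x$ terms of $p$ and $z$, for some $t_x$. The points having a name which begins with these $t_x$ terms of $z$ form an open neighborhood $O_x$ of $x$.

Cover $Y_p$ by finitely many sets $O_x$, and let $O^b$ be the union of those with $b_x=b$. Let $L\subseteq O^0\cup O^1$ be a compact neighborhood of $Y_p$. Choose $t$ above these finitely many $t_x$, and so large that $Y_q\subseteq L$ when $q$ is $t$-close to $p$. If such a $q$ contains $(e,b)$, then $Y_q$ misses $O^{1-b}$. Put $C_b=L\setminus O^{1-b}$.
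\end{proof}

\begin{lemma}\label{many}
Suppose $p$ has infinitely many pauses and leaves infinitely many numbers $e_0,e_1,\dots$ unconstrained. Then $Y_p$ contains uncountably many pairwise disjoint nondegenerate continua.
\end{lemma}
\begin{proof}
Let $t_i,C^i_0,C^i_1$ be given by Lemma \ref{split} for $p$ and $e_i$. Fix a binary sequence $\tau=(\tau_i)_{i\geq1}$. Obtain $q_m$ from $p$ by replacing $m$ pauses, all beyond the positions $m,t_0,\dots,t_m$, with the constraints $(e_i,\tau_i)$ for $1\leq i\leq m$. Then $Y_{q_m}\subseteq C^i_{\tau_i}$ for these $i$.

Inserting $(e_0,b)$ arbitrarily late in $q_m$ gives instances $q$ with $\emptyset\neq Y_q\subseteq C^0_b$. So by (\ref{usc}) the set $Y_{q_m}$ meets both $C^0_0$ and $C^0_1$.

A subsequence of the continua $Y_{q_m}$ converges in the Hausdorff metric to a continuum $Y^\tau$. It lies in $Y_p$ by (\ref{usc}). It meets both $C^0_0$ and $C^0_1$, so it is nondegenerate. It lies in $C^i_{\tau_i}$ for all $i\geq1$, so different sequences $\tau$ give disjoint continua.
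\end{proof}

A \textbf{triod} is a union of three arcs which have a common endpoint and are otherwise disjoint. Moore \cite{moore} proved that every family of pairwise disjoint triods in the plane is countable.

\begin{lemma}\label{triod}
A path-connected compact metric space $Y$ which contains uncountably many pairwise disjoint nondegenerate continua contains a triod.
\end{lemma}
\begin{proof}
Suppose $Y$ contains no triod. We claim that $Y$ is a countable union of arcs. Any two points of $Y$ are joined by an arc. If $Y$ contains a simple closed curve, then $Y$ equals that curve, since an arc reaching it from outside would produce a triod.

Otherwise, any two points $x,y$ are joined by a unique arc $[x,y]$, and any three points lie on an arc. Fix $o\in Y$. The arcs $[o,x]$ then form at most two families, each linearly ordered by inclusion. It suffices to show that each family has a countable cofinal subfamily.

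If not, there is a strictly increasing sequence $[o,x_\alpha]$, $\alpha<\omega_1$. The closures of the sets $\{x_\beta\mid\beta\geq\alpha\}$ decrease, so they are eventually constant. Their final value contains two distinct points $u$ and $v$. Choose $\alpha_0<\alpha_1<\cdots$ with $x_{\alpha_{2i}}\to u$ and $x_{\alpha_{2i+1}}\to v$. The points $x_{\alpha_i}$ lie in increasing order on a single arc $[o,x_\beta]$, so they converge. This contradiction proves the claim.

By the countable sum theorem for dimension, each nondegenerate continuum in $Y$ has one-dimensional intersection with one of the countably many arcs, and so contains a subarc of it. Hence some arc contains uncountably many disjoint subarcs, which is impossible.
\end{proof}

\begin{theorem}\label{plane}
There is no reduction to path-connected choice in the square. Consequently, finding a point of a nonempty path-connected closed subset of $[0,1]^2$, given by its complement, is strictly below weak K\H{o}nig's lemma in the Weihrauch lattice.
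\end{theorem}
\begin{proof}
Suppose a reduction exists. We define instances $p_\rho$ for finite binary strings $\rho$, starting with the instance consisting of pauses only. Given $p_\rho$, let $t_\rho$ come from Lemma \ref{split} with $e=2|\rho|$. Obtain $p_{\rho b}$ from $p_\rho$ by putting the constraint $(2|\rho|,b)$ at an even position. We take this position beyond all constraints of $p_\rho$ and beyond $t_{\rho'}$ for all initial segments $\rho'$ of $\rho$, including $\rho$ itself.

Each infinite binary string $\sigma$ gives a limit instance $p_\sigma$. By Lemma \ref{split}, the uncountably many sets $Y_{p_\sigma}$ are pairwise disjoint. Each $p_\sigma$ has pauses at all odd positions and leaves all odd numbers unconstrained. By Lemmas \ref{many} and \ref{triod}, each $Y_{p_\sigma}$ contains a triod. This contradicts Moore's theorem.

The reduction in the other direction holds for all nonempty closed subsets of the square; see \cite{blmp}.
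\end{proof}

\section{Semicomputable cells without computable cells}\label{sect-cell}

Fix $n\geq2$ and let $I=[0,1]^n$, with the maximum norm. We identify $I^{\N}$ with $Q$. Let $W_0,W_1,\dots$ be an effective list of the c.e.\ unions of boxes, each with an enumeration of its boxes.

Let $(b_t)$ be a computable nonincreasing sequence of rationals in $[\frac12,1]$, with limit $b$. Put $P_t=[0,1]^{n-1}\times[0,b_t]$ and $P=\bigcap_tP_t$. We shall construct a computable sequence of rational piecewise linear maps $f_t:I\to I$ with $f_t(P_t)\subseteq P_t$. The set
$$M=\{(x_0,x_1,\dots)\in I^{\N}\mid x_t\in P_t\mbox{ and }x_t=f_t(x_{t+1})\mbox{ for all }t\}$$
is then semicomputable. Write $f_{s,t}=f_s\circ\cdots\circ f_{t-1}$ and $f_{t,t}=\id$.

We say that $q\in I$ is \textbf{$e$-excluded at stage $t$} if one of the first $t$ boxes of $W_e$ contains every sequence which begins with $f_{0,t}(q),\dots,f_{t,t}(q)$. These points form a relatively open rational polyhedral set, computable from $e$ and $f_0,\dots,f_{t-1}$.

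The idea is as follows. We fold a small cube over a nearby excluded point, which makes a hole in $M\setminus W_e$. If $W_e$ later opens this hole to the outside, it supplies a new excluded point, and we repeat the fold one step further on. When the chain of folds reaches the interior of $M\setminus W_e$, the hole must stay closed.

\subsection{The construction}
A \textbf{requirement} is a tuple $(e,a,a',m)$, where $e,m\in\N$, $m\geq1$, and $a\neq a'$ are rational points of $\Int I$. We list the requirements effectively.

At stage $t$ we create a \textbf{strategy}, named $t$, for the first requirement which has no live strategy. It has a step length $\delta=\delta_t=\|a-a'\|/r$. The integer $r\geq1$ is chosen so large that, with $\delta_{-1}=1$,
\begin{enumerate}
\item[(a)] $\delta_t\leq\delta_{t-1}/200$ and $\delta_t<1/(2m)$, and the segment from $a$ to $a'$ is at distance more than $100\delta_t$ from $\partial I$;
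\item[(b)] $\|x-y\|\leq3\delta_t$ implies $\|f_{s,t}(x)-f_{s,t}(y)\|\leq2^{-t}$ for all $s\leq t$.
\end{enumerate}
(The numbers $\delta_t$ are unrelated to those of Section \ref{sect-menger}.) For $0\leq j\leq r$ put $p_j=a+\frac jr(a'-a)$ and
\begin{gather*}
B_j=\{x\mid\|x-p_j\|\leq\delta/10\},\qquad\Sigma_j=\{x\mid\|x-p_j\|=\delta/4\},\\
\Sigma_j^+=\{x\mid\delta/5<\|x-p_j\|<3\delta/10\}.
\end{gather*}

The strategy tries to perform steps $1,\dots,r$ in order. It is \textbf{ready} at stage $u$ for its next step $j$ if the closed cube of radius $2\delta$ about $p_j$ lies in $P_u$ and some $q\in\Sigma_{j-1}^+$ is $e$-excluded at stage $u$. This is decidable. To \textbf{act}, it takes a rational such $q$ and defines $f_u$ so that $f_u=\id$ outside $B_j$, $f_u(p_j)=q$, and
$$f_u(B_j)\subseteq R_j=\{x\mid\|x-p_j\|<3\delta/2\mbox{ and }\|x-p_{j-1}\|>\delta/6\}.$$
Such a map exists. Since $n\geq2$, the open set $R_j$ is connected, and it contains $B_j$ and $q$. So we can collapse the boundary of a smaller concentric cube to $p_j$, and send that cube onto a polygonal path in $R_j$ from $p_j$ to $q$. Note that $\|f_u-\id\|<2\delta$, and that
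\begin{equation}\label{far}
f_u(B_j)\mbox{ is at distance more than }\delta/15\mbox{ from }B_l\mbox{ for all }l<j.
\end{equation}

At each stage $u$, after the new strategy is created, the ready live strategy with the earliest requirement acts. All strategies for later requirements are then cancelled. If no live strategy is ready, we put $f_u=\id$.

The live strategies always belong to an initial segment of the requirements, and were created in the order of those requirements. By induction, each requirement eventually receives a permanent strategy, and its strategies act only finitely often.

\subsection{The limit space}
For $s\leq t$ and $x\in I$, call $x_u=f_{u,t}(x)$, $s\leq u\leq t$, an \textbf{orbit}. A strategy \textbf{moves} it at stage $u$, where $s\leq u<t$, if the strategy acts at $u$ and $x_u\neq x_{u+1}$.

\begin{lemma}\label{orbit}
Each strategy moves a given orbit at most once. If only strategies $l\geq c$ move it, then its diameter is at most $3\delta_c$.
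\end{lemma}
\begin{proof}
The second claim follows from the first, since $\sum_{l\geq c}2\delta_l\leq3\delta_c$. We prove the first by downward induction on the strategy $c<t$.

Suppose $c$ moves the orbit at stages $u<u'$, by steps $j<j'$, and not in between. Since $c$ is not cancelled between these stages, every other strategy acting there was created after $c$. By induction, $\|x_{u'}-x_{u+1}\|\leq3\delta_{c+1}<\delta_c/15$. But $x_{u'}\in f_{u'}(B_{j'})$ and $x_{u+1}\in B_j$, which contradicts (\ref{far}).
\end{proof}

Call a stage $c$ \textbf{settled} if no strategy created before $c$ acts at stage $c$ or later. There are infinitely many settled stages. This is clear if there are only finitely many actions. Otherwise, given $T$, take the earliest requirement whose strategies act after $T$. The stage following their last action is settled.

\begin{lemma}\label{homeo}
For each $s$ the maps $f_{s,t}$ converge uniformly, as $t\to\infty$, to a map $g_s$. If $c$ is settled and $s\geq c$, then $\|g_s-\id\|\leq3\delta_c$. The map $h(x)=(g_s(x))_{s\in\N}$ is a homeomorphism of $P$ onto $M$.
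\end{lemma}
\begin{proof}
Let $c$ be settled. By Lemma \ref{orbit}, $\|f_{s,t}-\id\|\leq3\delta_c$ for $c\leq s\leq t$. By (b), it follows that $\|f_{s,t}-f_{s,c}\|\leq2^{-c}$ for $s\leq c\leq t$. This proves the first two claims, and shows that $g_s\to\id$.

We have $g_s=f_s\circ g_{s+1}$ and $g_s(P)\subseteq P_s$, so $h$ maps $P$ continuously into $M$. It is injective because $g_s\to\id$. Given $(x_t)\in M$, take a subsequence $x_{t_i}\to x$. Then $x\in P$ and $x_s=f_{s,t_i}(x_{t_i})\to g_s(x)$ for each $s$. So $h$ is onto.
\end{proof}

\begin{proposition}\label{holes}
If $A\subsetneq M$ is semicomputable and has nonempty interior in $M$, then $H^{n-1}(A)$ is infinite.
\end{proposition}
\begin{proof}
Write $A=M\setminus W_e$ and $A'=h^{-1}(A)$. Choose rational points $a,a'\in\Int P$ with $a\notin A'$ and $a'\in\Int A'$. Let $m$ be so large that the closed cubes of radius $1/m$ about $a$ and $a'$ lie in $P\setminus A'$ and in $A'$, respectively. Consider the permanent strategy for $(e,a,a',m)$. By convexity, the cubes of radius $2\delta$ about its points $p_j$ lie in $P$.

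Suppose that $j<r$, that the first $j$ steps are performed, and that there is a point $x\in\Sigma_j\setminus A'$. Then $h(x)$ lies in a box of $W_e$. So for all large $u$ the point $g_u(x)$ is $e$-excluded at stage $u$, and it lies in $\Sigma_j^+$ because $g_u\to\id$. Hence step $j+1$ is performed.

Since $\Sigma_0$ misses $A'$, step $1$ is performed. Let $j$ be the last step performed, at stage $u$ and with excluded point $q$. Then $\Sigma_j\subseteq A'$. For $j<r$ this follows from the previous paragraph, and for $j=r$ from the choice of $m$.

The stage $u+1$ is settled, so $\|g_{u+1}-\id\|\leq3\delta_{u+1}<\delta/10$. By Brouwer's theorem, the map $x\mapsto x+p_j-g_{u+1}(x)$ has a fixed point $x\in B_j$. Then $g_{u+1}(x)=p_j$ and $g_u(x)=q$. So $h(x)\in W_e$, that is, $x\notin A'$.

Thus $\R^n\setminus A'$ has a component enclosed by $\Sigma_j$, of diameter less than $1/m$. Since $m$ can be arbitrarily large, there are infinitely many components. Alexander duality gives the claim.
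\end{proof}

\begin{theorem}\label{cell}
Let $n\geq2$. In this statement manifolds are nonempty, compact, and may have boundary.
\begin{enumerate}
\item[(i)] There is a computable $n$-cell in $Q$, with computable boundary, which contains no semicomputable $n$-manifold other than itself.
\item[(ii)] There is a semicomputable $n$-cell in $Q$ which contains no computable $n$-manifold.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{homeo}, $M$ is an $n$-cell. An $n$-manifold $A\subseteq M$ has nonempty interior, by invariance of domain, and has finite cohomology. If it is semicomputable, then $A=M$ by Proposition \ref{holes}.

(i) Take $b_t=1$ for all $t$. Every $f_t$ fixes $\partial I$, so $\partial M=\{(x,x,\dots)\mid x\in\partial I\}$ is computable. Hence $M$ is computable by \cite{ilj}.

(ii) Take $b$ noncomputable. It remains to show that $M$ is not computable. Write $y^1,\dots,y^n$ for the coordinates of $y\in I$.

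Let $x\in P$, and consider its orbit from stage $t$ down to $y=f_{0,t}(x)$. If the orbit is moved, let $c$ be the least strategy which moves it. By (a), some point of the orbit has first coordinate at least $99\delta_c$. By Lemma \ref{orbit}, $\|y-x\|\leq3\delta_c\leq y^1$. So $\|y-x\|\leq y^1$ in all cases.

Letting $t\to\infty$, we get $g_0(x)^n-g_0(x)^1\leq x^n\leq b$. Equality holds for $x=(0,\dots,0,b)$, which every $f_t$ fixes. Hence $b$ is the maximum on $M$ of the computable function $(x_t)\mapsto x_0^n-x_0^1$. If $M$ were computable, then $b$ would be computable.
\end{proof}

\section{Conclusion}

In finite dimension, local contractibility alone forces a semicomputable set to have a dense set of computable points. Neither a metric on the ambient space nor any local Euclidean structure is needed. The conclusion fails if one degree of local connectedness is dropped, or if the dimension is infinite. It also cannot be improved from points to cells, even inside a cell.

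Corollary \ref{threshold} is sharp for the scale of conditions $\LC^m$, but it does not characterize the individual spaces all of whose semicomputable copies contain computable points. Theorem \ref{plane} concerns reductions which work for all instances. It leaves open whether there is a single path-connected semicomputable planar set from whose points an infinite correct string can be computed uniformly.

\end{document}
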